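\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bB}{\mathbf B}
\newcommand{\bk}{\mathbf k}
\newcommand{\mn}{\medskip\noindent}

\title[Optimal witnesses for selector processes]{Optimal witnesses for positive selector processes and\\ a consequence on Talagrand's convex hull problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

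\begin{document}

\begin{abstract}
Park and Pham proved that the event that the supremum of a positive selector process is at least $u$ times its mean has a cover of cost at most $1/2$, once $u$ is a large constant. We determine the best possible cost for every $u\ge50$: it is $\log\frac{u}{u-1}$. We also show that $u=10$ suffices for cost $1/2$, improving on $221$. We then extend the theorem from the discrete cube to the whole nonnegative orthant, with half-spaces as witnesses. There the optimal level has order $\log(1/p)/\log\log(1/p)$. This answers Talagrand's convex hull problem for positive selector processes in the negative and determines the order of the loss.
\end{abstract}
\maketitle

\section{Introduction}

Markov's inequality shows that a nonnegative random variable is rarely much larger than its mean. For the supremum of a stochastic process one may ask for more, namely a list of simple events, with small total probability, one of which occurs whenever the supremum is large. For Gaussian processes the majorizing measure theorem provides such a list of half-spaces \cite[Theorem 2.12.2]{Tbook}. Talagrand \cite{T06,T10,Tbook} conjectured an analog for positive selector processes, and Park and Pham \cite{PP} proved it. This paper sharpens their theorem in two directions. We first state the results and then discuss earlier work.

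Let $X$ be a finite set and $0<p<1$. The random set $X_p$ contains each element of $X$ independently with probability $p$. We identify sets with their indicator vectors, and write $\lambda(x)=\sum_z\lambda_zx_z$ for $\lambda,x\in\RR_+^X$. Given $\Lambda\subseteq\RR_+^X$, put
\[
f(x)=\sup_{\lambda\in\Lambda}\lambda(x),\qquad M=\EE f(X_p),\qquad \cF_u=\{S\subseteq X:f(S)\ge uM\}.
\]
We always assume $0<M<\infty$. Then $\Lambda$ is bounded, and on passing to its closure we may assume that the supremum is attained. A family $\cG$ \emph{covers} $\cF\subseteq2^X$ if each member of $\cF$ contains a member of $\cG$. The \emph{cost} of $\cG$ is $\sum_{I\in\cG}p^{|I|}$, and $c_p(\cF)$ denotes the least cost of a cover. The family $\cF$ is \emph{$p$-small} if $c_p(\cF)\le1/2$.

\begin{theorem}[Park and Pham \cite{PP}]\label{thm:PP}
There is a universal $L$ such that $\cF_L$ is always $p$-small.
\end{theorem}

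Our first result gives the optimal cost at every level from $50$ on.

\begin{theorem}\label{thm:cost}
\begin{enumerate}
\item[(a)] If $u>8$, then $c_p(\cF_u)\le 2/\sqrt{u^2-8u}$. In particular, Theorem \ref{thm:PP} holds with $L=4+4\sqrt2<10$.
\item[(b)] If $u\ge50$, then $c_p(\cF_u)\le\log\dfrac{u}{u-1}$.
\item[(c)] For each $u>1$, the supremum of $c_p(\cF_u)$ over all $p,X,\Lambda$ is at least $\min\{1,\log\frac u{u-1}\}$. Thus the bound in {\rm(b)} is best possible.
\end{enumerate}
\end{theorem}

In other words, if the budget $1/2$ in the definition of $p$-smallness is replaced by any $\beta\in(0,1/50]$, the optimal constant in Theorem \ref{thm:PP} is exactly $1/(1-e^{-\beta})$. We have not determined the optimal constant for $\beta=1/2$. Theorem \ref{thm:cost} places it between $1/(1-e^{-1/2})>2.54$ and $9.66$, and we suspect that the lower value is correct.

The Gaussian theorem covers every point of space at which the supremum is large, while Theorem \ref{thm:PP} covers only points of $\{0,1\}^X$. Our second result covers all of $\RR_+^X$, at the optimal level. Let
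\[
\ell(p)=\frac{\log(16/p)}{\log\log(16/p)}.
\]

\begin{theorem}\label{thm:half}
There are universal constants $K,c>0$ with the following properties.
\begin{enumerate}
\item[(a)] For all $p,X,\Lambda$ there is a finite $\cV\subseteq\RR_+^X$ such that
\begin{equation}\label{eq:half}
\{x\in\RR_+^X:f(x)\ge K\ell(p)M\}\subseteq\bigcup_{v\in\cV}\{x:v(x)\ge1\}
\end{equation}
and $\sum_{v\in\cV}\EE\big[v(X_p)\mathbf 1_{\{v(X_p)\ge1\}}\big]\le1/2$. In particular, $\sum_{v\in\cV}\PP(v(X_p)\ge1)\le1/2$.
\item[(b)] For every $p\le1/8$ there are $X$ and $\Lambda$ for which every countable $\cV\subseteq\RR_+^X$ satisfying \eqref{eq:half}, with $c$ in place of $K$, has $\sum_{v\in\cV}\PP(v(X_p)\ge1)>1/2$.
\end{enumerate}
\end{theorem}

\mn\textbf{More context and definitions.}
There are two elementary ways to bound $M$: the union bound, and taking convex hulls. For countable $\Lambda'\subseteq\RR_+^X$, let
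\[
\cS(\Lambda')=\inf\Big\{s>0:\sum_{v\in\Lambda'}\EE\big(v(X_p)-s\big)_+\le s\Big\}.
\]
Say that $\Lambda'$ \emph{dominates} $\Lambda$ if each $\lambda\in\Lambda$ is coordinatewise at most some point of the convex hull of $\Lambda'$. In that case $M\le2\cS(\Lambda')$. Talagrand \cite[Section 13.1]{Tbook} asks whether this bound can always be reversed, up to a universal constant, by a good choice of $\Lambda'$. Theorem \ref{thm:half} and its proof settle the question.

\begin{cor}\label{cor:hull}
Every $\Lambda$ is dominated by a finite $\Lambda'$ with $\cS(\Lambda')\le K\ell(p)M$. For every $p\le 1/8$ there is a $\Lambda$ such that $\cS(\Lambda')\ge c\,\ell(p)M$ whenever $\Lambda'$ dominates $\Lambda$.
\end{cor}

Bednorz, Martynek and Meller \cite{BMM} simplified the proof of Theorem \ref{thm:PP} and obtained $L=221$, the smallest explicit value we know in the literature. Pham \cite{Pham} showed that $\cF_{1+\delta}$ is small at a density of order $p/\log(2/\delta)$. In 2026, Li \cite{Li} proved the fractional form of Talagrand's discrete convexity conjecture. OpenAI \cite{OA1,OA2} proved the full conjecture, and showed that fractional covers can be rounded at the price of a constant factor in the density. Fischer and Person \cite{FP} reduced this factor to $34$. These results give Theorem \ref{thm:PP} in greater generality, but not the optimal cost, and they concern covers of the discrete cube. For convex hull bounds on other canonical processes, see Lata\l a \cite{Lat}. Hu and Wang \cite{HW} show that such bounds can fail for variables with log-convex tails.

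\mn\textbf{Reformulations.}
Theorem \ref{thm:cost} will follow from an inequality that compares the deviations of the supremum below and above $1/2$.

\begin{theorem}\label{thm:key}
Let $\cF\subseteq2^X$ be nonempty. For each $S\in\cF$ let $\lambda^S$ be a probability vector supported on $S$, and let $g(Z)=\max_{S\in\cF}\lambda^S(Z)$. If $s>4$ and $q/(1-q)=sp$, then
\[
c_p(\cF)\;\EE\big(\tfrac12-g(X_q)\big)_+\le\frac1{\sqrt{s^2-4s}}\;\EE\big(g(X_q)-\tfrac12\big)_+ .
\]
\end{theorem}

The proof uses the minimum fragments of \cite{PP}, in the truncated form introduced in \cite{BMM}. Weighting each sample by its distance from the good event is an idea of \cite{FP}.

\mn\textbf{Organization.}
Section \ref{sec:cost} proves Theorems \ref{thm:cost} and \ref{thm:key}. Section \ref{sec:half}, which is independent of it, proves Theorem \ref{thm:half} and Corollary \ref{cor:hull}. Logarithms are natural.

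\section{Proof of Theorem \ref{thm:cost}}\label{sec:cost}

\subsection{Reduction of Theorem \ref{thm:cost} to Theorem \ref{thm:key}}

\begin{prop}\label{prop:base}
If $s>4$ and $u\ge2s$, then $c_p(\cF_u)\le\dfrac{1}{\sqrt{1-4/s}\,(u-s)}$.
\end{prop}

\begin{proof}
Scale so that $uM=1$, and assume that $\cF_u$ is nonempty. For $S\in\cF_u$, choose $\lambda\in\Lambda$ with $\lambda(S)\ge1$, and let $\lambda^S$ be its restriction to $S$ divided by $\lambda(S)$. Then $g\le\min\{1,f\}$.

We have $p\le q\le sp$. Keeping each element of $X_q$ with probability $p/q$ produces $X_p$, so Jensen's inequality gives $M\ge(p/q)\EE f(X_q)$. Hence $m:=\EE g(X_q)\le s/u\le1/2$.

Let $y=\EE(g(X_q)-\frac12)_+$. Since $0\le g\le1$, we have $y\le m/2$. Also $\EE(\frac12-g(X_q))_+=\frac12-m+y$, and this is positive because $g(\emptyset)=0$. By Theorem \ref{thm:key},
\[
\sqrt{s^2-4s}\;c_p(\cF_u)\le\frac{y}{\frac12-m+y}\le\frac m{1-m}\le\frac s{u-s}.\qedhere
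\]
\end{proof}

Part (a) is the case $s=u/2$. For part (c), let $\Lambda$ consist of the unit vectors, let $|X|=n$, and choose $p$ so that $M=1-(1-p)^n=1/u$. Then $\cF_u$ is the family of nonempty sets, so $c_p(\cF_u)=\min\{1,np\}$. As $n\to\infty$, we have $np\to\log\frac u{u-1}$.

\begin{proof}[Proof of Theorem \ref{thm:cost}(b)]
Scale so that $uM=1$. Then $M\le1/50$, and we must show that $c_p(\cF_u)\le-\log(1-M)$. Put $w_z=f(\{z\})$ and
\[
Y=\{z:w_z\le2/3\},\qquad b=\EE f(X_p\cap Y),\qquad A=\{z:w_z\ge1-10b\}.
\]
Since $b\le M\le1/50$, the sets $A$ and $Y$ are disjoint. Let $B=X\setminus(A\cup Y)$, $\alpha=p|A|$ and $\beta=p|B|$.

Suppose that $b>0$, and apply Proposition \ref{prop:base} to the process restricted to $Y$. The parameters $(u,s)=(10,5)$ give a cover $\cG_1$ of $\{S\subseteq Y:f(S)\ge10b\}$ of cost at most $0.45$. The parameters $(1/(3b),7)$ give a cover $\cG_2$ of $\{S\subseteq Y:f(S)\ge1/3\}$ of cost at most
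\[
\sqrt{7/3}\cdot\frac{3b}{1-21b}\le8b<1.
\]
In particular $\emptyset\notin\cG_2$. If $b=0$, then $f$ vanishes on subsets of $Y$, and we take $\cG_1=\cG_2=\emptyset$.

Let $\cG$ consist of the singletons in $A$, the pairs in $B$, the sets $\{z\}\cup I$ with $z\in B$ and $I\in\cG_1$, and the unions of two disjoint members of $\cG_2$. We claim that $\cG$ covers $\cF_u$. Let $f(S)\ge1$. We may assume that $S\cap A=\emptyset$ and $|S\cap B|\le1$.
\begin{itemize}
\item If $S\cap B=\{z\}$, then $f(S\cap Y)\ge1-w_z>10b$, so $S\cap Y$ contains a member of $\cG_1$.
\item If $S\subseteq Y$, choose $\lambda\in\Lambda$ with $\lambda(S)\ge1$. Some $S'\subseteq S$ has $\lambda(S')\in[1/3,2/3]$: take a single element if one has weight at least $1/3$, and otherwise add elements one at a time. Each of $S'$ and $S\setminus S'$ then contains a member of $\cG_2$.
\end{itemize}
This proves the claim. Since $(8b)^2/2\le0.64b$, we obtain
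\begin{equation}\label{eq:upper}
c_p(\cF_u)\le\alpha+\beta^2/2+0.45\beta+0.64b.
\end{equation}

Now let $P_A$ and $P_B$ be the probabilities that $X_p$ meets $A$ and $B$. Then $P_A\le M/(1-10b)\le0.025$ and $P_B\le3M/2\le0.03$. By independence,
\[
M\ge P_A(1-10b)+(1-P_A)\big(\tfrac23P_B+(1-P_B)b\big).
\]
Therefore
\[
1-M\le(1-P_A)\Big(1-\tfrac23P_B-(1-P_B)b+\frac{10bP_A}{1-P_A}\Big)\le(1-P_A)\big(1-\tfrac23P_B-0.7b\big).
\]
We have $1-P_A\le e^{-\alpha}$ and $\beta\le-\log(1-P_B)\le P_B/0.97<0.031$. It follows that
\[
-\log(1-M)\ge\alpha+0.64\beta+0.7b,
\]
which is at least the right side of \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}

Call $W\subseteq X$ \emph{bad} if $g(W)<1/2$. We construct a cover of $\cF$ from each bad $W$ and bound a weighted average of the costs. For $S\in\cF$ and $\tau\ge0$, let
\[
H_S(\tau)=\{z:\lambda^S_z>\tau\},\qquad
\psi_S(W,\tau)=\sum_z\min\{\lambda^S_z,\tau\}\big(\mathbf 1_W(z)-\tfrac12\big).
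\]
The function $\psi_S(W,\cdot)$ is continuous and piecewise linear. It vanishes at $0$ and equals $\lambda^S(W)-\frac12$ on $[1,\infty)$. For bad $W$ there is therefore a largest $\tau=\tau(S,W)$ with $\psi_S(W,\tau)\ge0$. At this point the function is zero and its right derivative is negative. With $H=H_S(\tau(S,W))$, the latter says that $|H\cap W|<|H|/2$. So the \emph{fragment} $T(S,W):=H\setminus W$ is a nonempty subset of $S$, and
\begin{equation}\label{eq:H}
|H|\le2|T(S,W)|-1.
\end{equation}
Let $\cU(W)$ consist of the inclusion-minimal members of $\{T(S,W):S\in\cF\}$. This family covers $\cF$.

\begin{lemma}\label{lem:count}
For $Z\subseteq X$ and $t\ge1$, let $\cT(Z,t)$ be the family of $t$-element sets $T\subseteq Z$ such that $Z\setminus T$ is bad and $T\in\cU(Z\setminus T)$. Then
\[
\sum_{T\in\cT(Z,t)}\big(\tfrac12-g(Z\setminus T)\big)\le\binom{2t-2}{t-1}\big(g(Z)-\tfrac12\big)_+ .
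\]
\end{lemma}

\begin{proof}
Assume that $\cT(Z,t)$ is nonempty. Call a pair $(S,\tau)$ \emph{feasible} if $H_S(\tau)\subseteq Z$ and $\psi_S(Z,\tau)\ge t\tau$. If $T=T(S,W)\in\cT(Z,t)$, where $W=Z\setminus T$, then $(S,\tau(S,W))$ is feasible. By \eqref{eq:H}, we can thus fix a feasible pair $(S',\tau')$ for which $H'=H_{S'}(\tau')$ has at most $2t-1$ elements.

Let $T$ be any member of $\cT(Z,t)$, and put $W=Z\setminus T$. Then $\psi_{S'}(W,\tau')\ge\psi_{S'}(Z,\tau')-t\tau'\ge0$, so $\tau(S',W)\ge\tau'$. Hence $T(S',W)\subseteq H'\setminus W\subseteq T$. By minimality of $T$ these sets are equal, and so $T\subseteq H'$.

Put $e_z=\lambda^{S'}_z-\tau'>0$ for $z\in H'$. Since $H'\subseteq Z$,
\begin{equation}\label{eq:margin}
\lambda^{S'}(Z)-\tfrac12=\psi_{S'}(Z,\tau')+\tfrac12e(H')\ge t\tau'+\tfrac12e(H').
\end{equation}
As $\lambda^{S'}(T)=t\tau'+e(T)$, it follows that
\[
\tfrac12-g(Z\setminus T)\le e(T)-\tfrac12e(H')\le\tfrac12e(T).
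\]
The sum of the right side over all $t$-subsets $T$ of $H'$ is $\binom{|H'|-1}{t-1}\frac12e(H')$. Finally, $\frac12e(H')\le g(Z)-\frac12$ by \eqref{eq:margin}.
\end{proof}

If $Z$ is the disjoint union of $W$ and $T$, then $\PP(X_q=W)p^{|T|}=\PP(X_q=Z)s^{-|T|}$. By Lemma \ref{lem:count},
\begin{align*}
c_p(\cF)\,\EE\big(\tfrac12-g(X_q)\big)_+
&\le\sum_{W\text{ bad}}\PP(X_q=W)\big(\tfrac12-g(W)\big)\sum_{T\in\cU(W)}p^{|T|}\\
&\le\sum_Z\PP(X_q=Z)\big(g(Z)-\tfrac12\big)_+\sum_{t\ge1}\binom{2t-2}{t-1}s^{-t}.
\end{align*}
The last series equals $s^{-1}(1-4/s)^{-1/2}$, which proves Theorem \ref{thm:key}. \qed

\section{Proof of Theorem \ref{thm:half}}\label{sec:half}

\subsection{Overview and preprocessing}

The main witnesses in part (a) are half-spaces $\{x:x(C)\ge Dm\}$, where $C$ is a set with $p|C|\le m$, called a \emph{container}, and $D$ has order $\ell(p)$. Such a half-space has probability at most $(e/D)^{Dm}$, so we can afford $p^{-O(m)}$ containers for each $m$. To find a container for $x$, we take a random set $R$ with density proportional to $x$. Lemma \ref{lem:frag} selects a large part of $R$ that has a short description. Lemma \ref{lem:cont} places that part inside containers determined by a few of its elements. A sample compression argument, in the spirit of \cite{LW}, then shows that some container carries much of the mass of $x$.

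Put $e_z/2$ in $\cV$ for every unit vector $e_z$. These vectors contribute nothing to the sum in (a), and they cover every $x$ with a coordinate at least $2$. If $p>1/4$ this suffices, because $\lambda(X)\le M/p$ for all $\lambda\in\Lambda$, so that $f(x)\le4M\max_zx_z$. We therefore assume $p\le1/4$, and scale so that $M=1/2$.

Let $V=\{z:f(\{z\})\ge1\}$ and $h=\sum_{z\in V}f(\{z\})e_z$. By Markov's inequality, $(1-p)^{|V|}\ge1/2$. Hence
\[
\tfrac12=M\ge\sum_{z\in V}h_z\,\PP(X_p\cap V=\{z\})\ge\tfrac12\EE h(X_p).
\]
We put $h/4$ in $\cV$; it contributes at most $1/4$.

Let $\tau_j=8^{-j}$, and choose $J\ge1$ with $\tau_J|X|\le1$. Round each $\lambda\in\Lambda$ down to a vector $a$: set $a_z=\tau_j$ if $z\notin V$ and $\tau_j\le\lambda_z<\tau_{j-1}$ for some $1\le j\le J$, and set $a_z=0$ otherwise. Coordinatewise,
\begin{equation}\label{eq:round}
a\le\lambda\le h+8a+\tau_J\mathbf 1_X .
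\end{equation}
Let $\cA$ be the finite set of rounded vectors. The $j$th \emph{level} of $a$ is $L_j(a)=\{z:a_z=\tau_j\}$.

A \emph{profile} is a sequence $\bk=(k_1,\dots,k_j)$ of nonnegative integers with $j\le J$. Its \emph{size} is $m(\bk)=\sum_{i\le j}2^{j-i}(k_i+1)$. There are at most $2^{m-1}$ profiles of size $m\ge1$, since they give distinct compositions of $m$. For given $a\in\cA$ and $R\subseteq X$ we write
\[
R_j=R\cap L_j(a),\qquad k_j=|R_j|,\qquad m_j=m(k_1,\dots,k_j).
\]
Note that $m_{j-1}\le m_j/2$.

\subsection{Fragments at all levels}

The next proof is a minimum fragment argument with several nested samples, as in \cite{Pham,OA2,FP}. We need a fragment at every level, whose description length depends only on that level and the heavier ones.

\begin{lemma}\label{lem:frag}
There are families $\cE_m\subseteq2^X$ with $|\cE_m|\le(32/p)^m$ for which the following holds. For all $a\in\cA$ and $R\subseteq X$, there are sets $T_j\subseteq R_j$ with $T_j\in\cE_{m_j}$ and
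\[
\sum_{j=1}^J\tau_j|T_j|\ge a(R)-2.
\]
\end{lemma}

\begin{proof}
Take independent $\zeta_z\in\{-\infty,0,1,2,\dots\}$ with $\PP(\zeta_z\ge r)=p2^{-r}$ for integers $r\ge0$. The set $W=\{z:\zeta_z\ge0\}$ has the law of $X_p$. For $0\le j\le J$, let $\sigma^j_z=\max\{1,j-\zeta_z\}$, which is infinite off $W$. Then $\sigma^{j-1}\le\sigma^j$, and
\begin{equation}\label{eq:sigma}
\PP(\sigma^j_z=i)\ge p2^{-(j-i+1)}\qquad(1\le i\le j).
\end{equation}

Let $\bk=(k_1,\dots,k_j)$ be a profile and let $\sigma\in\{1,2,\dots,\infty\}^X$. Call a pair $(a',U)$, with $a'\in\cA$ and $U\subseteq\bigcup_iL_i(a')$, \emph{admissible} if
\begin{itemize}
\item $\sigma_z\le i$ whenever $z\in U\cap L_i(a')$, and
\item $|U\cap L_i(a')|\le k_i$ for all $i\le j$.
\end{itemize}
Let $g_{\bk}(\sigma)$ be the maximum of $a'(U)$ over admissible pairs.

Fix $a$ and $R$. For $T\subseteq R_1\cup\dots\cup R_j$, define $\sigma^{j,T}$ by replacing $\sigma^j_z$ with $\min\{\sigma^j_z,i\}$ for each $z\in T\cap R_i$. Let
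\begin{equation}\label{eq:Q}
Q_j=\max_{T\subseteq R_1\cup\dots\cup R_j}\Big(g_{(k_1,\dots,k_j)}(\sigma^{j,T})-\tfrac12a(T)\Big).
\end{equation}
For $j\ge1$ choose a maximizer $T^j$, and put $T_j=T^j\cap R_j$.

\mn\emph{Step 1: the fragments are large.} Taking $a'=a$ and $U=T=\bigcup_iR_i$ shows that $Q_J\ge a(R)/2$. Also $Q_0\le f(W)$. Let $(a',U)$ be an optimal pair for $\sigma^{j,T^j}$, and delete from $U$ the elements of $T_j$ that lie in $\bigcup_{i\ge j}L_i(a')$. This lowers $a'(U)$ by at most $\tau_j|T_j|$. The resulting pair is admissible for $(k_1,\dots,k_{j-1})$ and $\sigma^{j-1,T^j\setminus T_j}$. Indeed, $\sigma^{j-1}\le\sigma^j$, and an element of $T_j\cap U$ in a level $i<j$ of $a'$ already had $\sigma^j_z\le i$. Hence $Q_{j-1}\ge Q_j-\tau_j|T_j|/2$. Summing over $j$ gives
\begin{equation}\label{eq:large}
\sum_j\tau_j|T_j|\ge a(R)-2f(W).
\end{equation}

\mn\emph{Step 2: the fragments are few.} Fix a profile $\bk=(k_1,\dots,k_j)$ of size $m$, with $j\ge1$. Let $\cT_{\bk}$ be the family of tuples $(T\cap R_1,\dots,T\cap R_j)$, where $(a,R)$ ranges over all pairs with this profile and $T$ over all maximizers in \eqref{eq:Q}. This random family depends only on $\sigma^j$.

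For each $\sigma'$ fix an optimal pair $(a',U)$ for $g_{\bk}(\sigma')$, and let $U(\sigma')=U\cap\bigcup_{i\le j}L_i(a')$. This set has at most $m$ elements. Consider a maximizer $T$, and put $\sigma'=\sigma^{j,T}$. For $z\in T\cap R_i$, maximality gives
\[
g_{\bk}(\sigma')-g_{\bk}(\sigma^{j,T\setminus\{z\}})\ge\tau_i/2>\tau_{j+1}.
\]
In particular the two arguments of $g_{\bk}$ differ, so $\sigma'_z=i$. Moreover $z\in U(\sigma')$, since otherwise deleting $z$ from $U$ would give an admissible pair for $\sigma^{j,T\setminus\{z\}}$ and lose at most $\tau_{j+1}$. Thus, given $\sigma'$, there are at most $2^m$ possible tuples.

The values of $\sigma^j$ that lead to a given tuple and a given $\sigma'$ agree with $\sigma'$ off $T$. By \eqref{eq:sigma}, their total probability is at most
\[
\PP(\sigma^j=\sigma')\prod_{i\le j}\big(2^{j-i+1}/p\big)^{k_i}\le\PP(\sigma^j=\sigma')\,(2/p)^m.
\]
Summing over $\sigma'$ and the tuples gives $\EE|\cT_{\bk}|\le(4/p)^m$.

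Let $\cE_m$ consist of the last entries of the tuples in $\cT_{\bk}$, over all $\bk$ of size $m$. Then $T_j\in\cE_{m_j}$ and $\EE|\cE_m|\le\frac12(8/p)^m$. The probability that $|\cE_m|>(32/p)^m$ for some $m$ is at most $\frac12\sum_{m\ge1}4^{-m}=1/6$, while $\PP(f(W)>1)\le1/2$. Fix an outcome for which neither event occurs, and apply \eqref{eq:large}.
\end{proof}

\subsection{Containers}

The algorithm in the next proof is modeled on Littlestone's mistake-bound algorithm \cite{Lit}, with an expected supremum as its potential. The parameter $\theta$ is borrowed from the interpolation method of van Handel \cite{vH}.

\begin{lemma}\label{lem:cont}
One can assign a set $C(\bB)\subseteq X$ to each tuple $\bB=(B_1,\dots,B_j)$ of subsets of $X$, $1\le j\le J$, so that the following holds. For all $a\in\cA$ and all sets $T_j\subseteq L_j(a)$, there are $B_j\subseteq T_j$ such that the sets $C_j=C(B_1,\dots,B_j)$ satisfy
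\[
T_j\subseteq C_j\quad\text{for all }j,\qquad\text{and}\qquad\sum_{j=1}^J\tau_j\big(|B_j|+p|C_j|\big)\le8.
\]
\end{lemma}

\begin{proof}
Write $W=X_p$. For nonempty $\cA'\subseteq\cA$ and $0\le\theta\le1$, let
\[
F_j(\cA',\theta)=\EE\max_{a\in\cA'}\Big(\theta\tau_j|L_j(a)\cap W|+\sum_{i>j}\tau_i|L_i(a)\cap W|\Big).
\]
This is nondecreasing in $\cA'$ and in $\theta$. Let $\cA(\bB)$ be the set of $a\in\cA$ with $B_i\subseteq L_i(a)$ for all $i\le j$. Write $\bB+z$ for $\bB$ with $z$ added to $B_j$. Define $C(\bB)$ to be the set of $z$ for which $\cA(\bB+z)$ is nonempty and
\[
F_j(\cA(\bB+z),\tfrac12)\ge F_j(\cA(\bB),\tfrac12)-\tau_j/8.
\]
We claim that, whenever $\cA(\bB)$ is nonempty,
\begin{equation}\label{eq:contsize}
\tau_jp|C(\bB)|\le8\big(F_j(\cA(\bB),1)-F_j(\cA(\bB),\tfrac12)\big).
\end{equation}

Let $G(W)$ be the maximum in the definition of $F_j(\cA(\bB),\frac12)$, and let $a_W$ be a maximizer depending only on $W$. Take $z\in C(\bB)$. Every member of $\cA(\bB+z)$ has $z$ in its $j$th level, so
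\[
\EE G(W\cup\{z\})\ge F_j(\cA(\bB+z),\tfrac12)+(1-p)\tau_j/2\ge\EE G(W)+\tau_j/4.
\]
On the other hand, using $a_{W\cup\{z\}}$ as a candidate for $G(W)$ gives
\[
G(W\cup\{z\})-G(W)\le\frac{\tau_j}2\,\mathbf 1\{z\in L_j(a_{W\cup\{z\}})\}+\frac{\tau_j}8.
\]
Hence $\PP(z\in L_j(a_{W\cup\{z\}}))\ge1/4$, and
\[
\EE|L_j(a_W)\cap W|=\sum_zp\,\PP\big(z\in L_j(a_{W\cup\{z\}})\big)\ge p|C(\bB)|/4.
\]
Using $a_W$ as a candidate at $\theta=1$ shows that the difference on the right of \eqref{eq:contsize} is at least $(\tau_j/2)\EE|L_j(a_W)\cap W|$. This proves the claim.

Given $a$ and the sets $T_j$, construct $B_1,\dots,B_J$ in order. Start with $B_j=\emptyset$. As long as some $z\in T_j$ lies outside $C(B_1,\dots,B_j)$, add it to $B_j$. The current class $\cA(B_1,\dots,B_j)$ always contains $a$. So the current container contains $B_j$, the procedure terminates, and each addition lowers $F_j(\cdot,\frac12)$ by more than $\tau_j/8$. Let $\cA_j$ be the class at the end of stage $j$, with $\cA_0=\cA$. Then
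\begin{equation}\label{eq:mistakes}
\tau_j|B_j|\le8\big(F_j(\cA_{j-1},\tfrac12)-F_j(\cA_j,\tfrac12)\big).
\end{equation}
Put $\Phi_j=F_j(\cA_{j-1},1)$ for $j\le J$, and $\Phi_{J+1}=0$. Then $\Phi_{j+1}=F_j(\cA_j,0)$. By monotonicity, the differences in \eqref{eq:contsize} and \eqref{eq:mistakes} are both at most $\Phi_j-\Phi_{j+1}$. The sum in the lemma is therefore at most $16\Phi_1\le16M=8$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:half}(a)}

For each pair $(a,R)$, fix sets $T_j$ as in Lemma \ref{lem:frag}, and then sets $B_j$ and $C_j$ as in Lemma \ref{lem:cont}. Let $\cC_m$ be the family of all $C_j$ that arise in this way with $m_j=m$ and $p|C_j|\le m$.

A member of $\cC_m$ is determined by a profile of size $m$, sets $T_i\in\cE_{m_i}$ for $i\le j$, and subsets $B_i\subseteq T_i$. Since $\sum_{i\le j}m_i\le2m$ and $\sum_{i\le j}|T_i|\le m$,
\[
|\cC_m|\le2^m(32/p)^{2m}2^m=(64/p)^{2m}.
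\]
Let $D\ge e^2$ be the least real number with $(D/e)^D\ge5(64/p)^2$. Then $D=O(\ell(p))$. Complete $\cV$ by adding the vectors $v=\mathbf 1_C/(Dm)$ for all $m$ and all $C\in\cC_m$. If $y\ge Dm$, then $y/(Dm)\le D^{y-Dm}$. So each such $v$ satisfies
\[
\EE\big[v(X_p)\mathbf 1_{\{v(X_p)\ge1\}}\big]\le D^{-Dm}\,\EE D^{|C\cap X_p|}\le(e/D)^{Dm}.
\]
Together they contribute at most $\sum_{m\ge1}5^{-m}=1/4$, so the total for $\cV$ is at most $1/2$.

Now suppose that $v(x)<1$ for all $v\in\cV$. That is, $x_z<2$ for all $z$, $h(x)<4$, and $x(C)<Dm$ for all $C\in\cC_m$. We show that $f(x)=O(D)$.

Fix $a\in\cA$ and let $\varepsilon=e^{-8}/D$. Let $R$ contain each $z$ independently with probability $\varepsilon x_z$. Fix $j$, and write $L_{\le j}=\bigcup_{i\le j}L_i(a)$. For $B\subseteq L_{\le j}$, abbreviate $C(B\cap L_1(a),\dots,B\cap L_j(a))$ to $C[B]$. Define
\[
Y_j=\log\Big(1+\sum_{B\subseteq R\cap L_{\le j}}\exp\big(8|(R\cap C[B])\setminus B|-x(C[B])/D\big)\Big).
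\]
For fixed $B$, the exponential is independent of the event $B\subseteq R$, and its mean is at most $1$ by the choice of $\varepsilon$. Also $\sum_{B\subseteq L_{\le j}}\PP(B\subseteq R)\le e^{\varepsilon x(L_{\le j})}$. By Jensen's inequality,
\begin{equation}\label{eq:Y}
\EE Y_j\le1+\varepsilon x(L_{\le j})\le\EE m_j.
\end{equation}

If $p|C_j|>m_j$, then $|T_j|\le p|C_j|$. Otherwise $C_j\in\cC_{m_j}$, so $x(C_j)<Dm_j$. The term $B=B_1\cup\dots\cup B_j$ in $Y_j$ then gives $8|T_j\setminus B_j|\le Y_j+m_j$. In both cases,
\[
|T_j|\le|B_j|+p|C_j|+(Y_j+m_j)/8.
\]
Multiply by $\tau_j$, sum over $j$, and take expectations. We have
\[
\sum_j\tau_jm_j\le\tfrac43\sum_i\tau_i(k_i+1)\le\tfrac43\big(a(R)+\tfrac17\big)
\]
and $\EE a(R)=\varepsilon a(x)$. So Lemmas \ref{lem:frag} and \ref{lem:cont} and \eqref{eq:Y} give
\[
\varepsilon a(x)-2\le8+\tfrac13\big(\varepsilon a(x)+\tfrac17\big).
\]
Thus $a(x)<16/\varepsilon$ for every $a\in\cA$. By \eqref{eq:round}, $f(x)\le6+128e^8D$. As $M=1/2$, this is less than $K\ell(p)M$ for a suitable universal $K$. \qed

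\subsection{Proof of Theorem \ref{thm:half}(b)}\label{sec:example}

Let $p\le1/8$, and let $k\ge2$ be the largest integer with $(2k^2)^{k-1}\le1/p$. Then $k\ge c_0\ell(p)$ for a universal $c_0>0$. Put $b=2k^2$, $n'=\lceil1/(pb^{k-1})\rceil$ and $n=b^{k-1}n'$, so that $1\le np\le2$. Write $[r]=\{1,\dots,r\}$.

Let $X$ be the disjoint union of the $n$-element sets $X^i=[b]^{[k]\setminus\{i\}}\times[n']$, $i\in[k]$. Label each edge $ij$ of the complete graph on $[k]$ by some $\omega_{ij}\in[b]$, and each vertex $i$ by some $\omega_i\in[n']$. Such a labeling $\omega$ determines
\[
z_i(\omega)=\big((\omega_{ij})_{j\ne i},\omega_i\big)\in X^i,\qquad S_\omega=\{z_1(\omega),\dots,z_k(\omega)\}.
\]
Let $\Lambda$ consist of the indicator vectors of the sets $S_\omega$.

Two elements lie in a common $S_\omega$ only if they belong to different parts $X^i,X^j$ and give the edge $ij$ the same label. The expected number of such pairs in $X_p$ is $\binom k2(np)^2/b\le1$. Since $f(X_p)$ is at most one more than the number of these pairs, $M\le2$.

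In contrast, $f(S_\omega)=k$. The next lemma shows that no single nonnegative linear functional detects this difference.

\begin{lemma}\label{lem:tail}
Let $\omega$ be uniformly random, $v\in\RR_+^X$, $r>0$, and $\rho=\PP(v(X_p)\ge r)$. If $\rho\le1/2$, then $\PP(v(S_\omega)\ge26r)\le1.9\rho$. Consequently $\PP(v(S_\omega)\ge26r)\le2\rho$ in all cases.
\end{lemma}

\begin{proof}
We may assume that $r=1$. If $\rho=0$, then $v(X)<1$ and there is nothing to prove, so let $0<\rho\le1/2$. Let $E=\{z:v_z\ge1\}$. Each $z_i(\omega)$ is uniform on $X^i$, so
\[
\PP(S_\omega\cap E\ne\emptyset)\le p|E|\le-\log(1-\rho)\le1.39\rho.
\]

Let $v'$ be $v$ with its entries on $E$ replaced by $0$. Reveal the coordinates of $X_p$ in order, and start a new block whenever the $v'$-weight of the current block reaches $1$. A completed block has weight less than $2$, and each block is completed with conditional probability at most $\rho$. Hence $\PP(v'(X_p)\ge2j)\le\rho^j$. With $\beta=\frac14\log(1/\rho)$, this gives
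\[
\EE e^{\beta v'(X_p)}\le\sum_{j\ge0}\rho^je^{\beta(2j+2)}=\frac{\rho^{-1/2}}{1-\sqrt\rho}.
\]

We use the following case of Finner's inequality \cite{Fin}. If $h_1,\dots,h_k$ are nonnegative functions of independent random variables, and each variable is an argument of at most two of them, then $\EE\prod_ih_i\le\prod_i(\EE h_i^2)^{1/2}$. Each label affects at most two of the $z_i(\omega)$, and $1/n\le p$. Therefore
\[
\big(\EE e^{\beta v'(S_\omega)/2}\big)^2\le\prod_{i=1}^k\Big(1+\frac1n\sum_{z\in X^i}(e^{\beta v'_z}-1)\Big)\le\prod_{z\in X}\big(1+p(e^{\beta v'_z}-1)\big)=\EE e^{\beta v'(X_p)}.
\]
By Markov's inequality, $\PP(v'(S_\omega)\ge26)\le\rho^3(1-\sqrt\rho)^{-1/2}\le0.47\rho$. Adding the two bounds proves the lemma.
\end{proof}

Each point $x=\mathbf 1_{S_\omega}/26$ has $f(x)=k/26\ge(c_0/52)\ell(p)M$. Suppose that the half-spaces $\{x:v(x)\ge1\}$, $v\in\cV$, cover all these points, and that $\sum_v\PP(v(X_p)\ge1)\le1/2$. Lemma \ref{lem:tail} then gives
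\[
1\le\sum_{v\in\cV}\PP(v(S_\omega)\ge26)\le0.95,
\]
a contradiction. This proves (b) for every $c\le c_0/52$. \qed

\subsection{Proof of Corollary \ref{cor:hull}}

Take $\cV$ from Theorem \ref{thm:half}(a), and put $s=K\ell(p)M$ and $\Lambda'=s\cV$. Then $\sum_{v\in\Lambda'}\EE(v(X_p)-s)_+\le s/2$, so $\cS(\Lambda')\le s$. By \eqref{eq:half} and homogeneity, $f(x)\le\max_{v\in\Lambda'}v(x)$ for all $x\in\RR_+^X$. If some $\lambda\in\Lambda$ lay outside the closed convex set $\operatorname{conv}\Lambda'-\RR_+^X$, a separating functional would be nonnegative and would contradict this inequality. Thus $\Lambda'$ dominates $\Lambda$.

For the lower bound, take the example of Section \ref{sec:example}. Suppose that $\Lambda'$ dominates $\Lambda$ and that $\sum_{v\in\Lambda'}\EE(v(X_p)-s)_+\le s$. For every $\omega$,
\[
k\le\sup_{v\in\Lambda'}v(S_\omega)\le26s+\sum_{v\in\Lambda'}\big(v(S_\omega)-26s\big)_+ .
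\]
Integrating Lemma \ref{lem:tail} over $r\ge s$ gives $\EE(v(S_\omega)-26s)_+\le52\,\EE(v(X_p)-s)_+$. Hence $k\le78s$, and $\cS(\Lambda')\ge(c_0/156)\ell(p)M$. \qed

\end{document}
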